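\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\qed}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\title[Completing Squares in Exponential Sums, and Isotopy]
{Completing Squares in Exponential Sums, and a Linear Count of
Real Isotopy Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $n+3$ exponent vectors affinely spanning $\R^n$, and a sign for each.
A theorem of Rojas and Rusek states that the real exponential sums with these
exponents and coefficient signs have at most $\frac12n^2+\frac32n+6$ isotopy
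types of smooth zero sets. We give a short elementary proof, which also lowers
the bound to $2n+6$. Once a monotone part is set aside, the positive and
negative terms of such a sum form two convex functions sharing at most one
variable. Completing squares in the other variables leaves a univariate
function whose signs determine the isotopy type. No discriminants,
compactifications, or Morse theory are needed.
\end{abstract}

\maketitle

\section{Introduction}
Hilbert's 16th Problem asks, in part, for the possible arrangements of the
components of a real plane curve of given degree. Khovanskii's Fewnomial Theory
\cite{few} suggests asking the same question with the number of terms in place
of the degree, in any dimension, and with real exponents allowed. We consider
$n+3$ terms in $n$ variables. We will see that convexity reduces this case to
the study of one function of one variable.

Let $\cA\in\R^{n\times t}$ have distinct columns $a_1,\ldots,a_t$, and let
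$\sigma\in\{\pm1\}^t$. An {\em exponential sum with spectrum $\cA$ and sign
vector $\sigma$} is a function
\[ g(y)=\sum_{j=1}^t c_je^{a_j\cdot y},\qquad y\in\R^n,\qquad
\sign c_j=\sigma_j. \]
Its zero set $Z_\R(g)\subseteq\R^n$ is {\em smooth} if $\nabla g$ vanishes
nowhere on it. An {\em isotopy} of $\R^n$ is a continuous map
$I:[0,1]\times\R^n\to\R^n$ such that each $I(\tau,\cdot)$ is a homeomorphism
and $I(0,\cdot)$ is the identity. We say that $I$ {\em ends at} $I(1,\cdot)$.
Two subsets of $\R^n$ have the same {\em isotopy type} if some isotopy ends at
a map carrying one onto the other.

\begin{thm}\label{thm:main}
Let $t=n+3$, suppose that no affine hyperplane contains $a_1,\ldots,a_t$, and
fix $\cA$ and $\sigma$. Then the smooth zero sets $Z_\R(g)$ fall into at most
$2n+6$ isotopy types. In particular, they fall into at most
$\frac12n^2+\frac32n+6$ isotopy types.
\end{thm}

\noindent
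The proof is completed in Section \ref{sec:count}. The second bound exceeds
the first by $\frac12n(n-1)\geq0$. We do not claim that $2n+6$ is sharp.

The quadratic bound is the main theorem of Rojas and Rusek
\cite[Thm.\ 1.1]{rr}, and it followed an $O(n^6)$ bound for certain integral
spectra \cite{drrs}. Their proof parametrizes a generalized
$\cA$-discriminant and reduces it to a cuspidal plane curve, supplemented by
lines that account for roots at infinity. It then uses a moment map and Morse
theory to show that the isotopy type is constant on each complementary chamber,
and counts the chambers by a Steiner-type estimate. Later work on the case
$t=n+3$ also proceeds through discriminants. Bihan, Humbert, and Tavenas
\cite{bht} bounded the number of connected components of $Z_\R(g)$ linearly in
$n$, and Deng, Rojas, and Russell \cite{drr} lowered that bound to $3$. Deng,
Rojas, and Telek \cite{drt} gave conditions under which patchworking produces
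every isotopy type. We know of no earlier linear bound on the number of types.

\subsection{Splitting Exponential Sums, and Reducing to One Variable}
Rather than deform the coefficients of $g$, we change coordinates in $\R^n$. It
is convenient to keep track of where $g$ is positive and negative, as well as
where it vanishes.

\begin{dfn}
For continuous $F,G:\R^d\to\R$, write $F\sim G$ if some isotopy of $\R^d$ ends
at a map $\Phi$ with $\sign F=\sign(G\circ\Phi)$ everywhere. \dia
\end{dfn}

\noindent
This is an equivalence relation: isotopies can be composed, and if $I$ ends at
$\Phi$ then $I(1-\tau,\Phi^{-1}(\cdot))$ ends at $\Phi^{-1}$. If $F\sim G$,
their zero sets have the same isotopy type. Our main tool is the following
normal form.

\begin{thm}\label{thm:normal}
Fix $\cA$ and $\sigma$ as in Theorem \ref{thm:main}. After possibly replacing
$\sigma$ by $-\sigma$, and after an invertible linear change of variables,
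every $g$ satisfies
\[ g\ \sim\ f(r)+|u|^2-|v|^2+\eps e^w \]
for some function $f$. Here $\eps\in\{0,1\}$, and $r,u,v,w$ are disjoint,
possibly empty, blocks of coordinates. The block $w$ has $\eps$ coordinates and
$r$ has at most one. Only $f$ depends on the coefficients of $g$. If $r$ is
empty then $f$ is a constant. Otherwise $f$ is real analytic on $\R$, and:
\begin{enumerate}
\item Either $f\equiv0$ or $f$ has at most $n+2$ zeros.
\item If $\eps=0$ and $Z_\R(g)$ is smooth, then $f$ and $f'$ have no common
zero.
\end{enumerate}
\end{thm}

\noindent
Some coordinates may belong to none of the blocks. Theorem \ref{thm:normal} is
proved in Section \ref{sec:normal}.

\begin{ex}
Consider $g=1-e^{y_1}-e^{y_2}+\frac65(e^{4y_1+y_2}+e^{y_1+4y_2})$, the extremal
example displayed in \cite{drr}. With $y_1=x+r$ and $y_2=x-r$,
\[ e^{-x}g=\left(e^{-x}+\tfrac{12}{5}e^{4x}\cosh3r\right)-2\cosh r. \]
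This is convex in $x$, with minimum
$f(r)=\frac54\left(\frac{48}{5}\cosh3r\right)^{1/5}-2\cosh r$, and
$g\sim f(r)+u^2$. The function $f$ is even, negative at $0$, positive at
$\frac12$, and negative for large $r$. It therefore has all $4$ zeros that
Theorem \ref{thm:normal} allows, and $Z_\R(g)$ consists of an oval and two
unbounded arcs. \dia
\end{ex}

\begin{ex}
Let $g=q(e^{y_1})+e^{y_2}$, where $q(x)$ is $(x-1)(x-2)(x-3)$, or
$(x-1)^2(x-2)$, or $(x-1)(x^2+1)$. These three sums have the same spectrum and
sign vector. Their zero sets are smooth, with $2$, $2$, and $1$ components
respectively. So when $\eps=1$ there can be several isotopy types, and $f$ can
have multiple zeros. This spectrum is defective in the sense of \cite{rr}. The
proof in the arXiv version of that paper assigns a single type to every
defective spectrum, so such cases need an additional argument, which Lemma
\ref{lemma:compare}(3) supplies. \dia
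\end{ex}

The proof of Theorem \ref{thm:main} has three key ideas. First, after a
monotone part is removed, $g$ is a difference of two convex functions, and a
dimension count shows that they share at most one variable. Second, every
unshared variable can be turned into a square by an increasing change of that
one variable. Such changes are isotopic to the identity along straight lines,
so behavior at infinity never needs attention. Third, Rolle's Theorem bounds
the number of zeros of the function that remains.

Several ingredients have earlier sources. Monotonicity along the normal to a
separating hyperplane, and convexity, were used to study the signs of
exponential sums by Feliu and Telek \cite{ft}; see also \cite{drt}. Completing
squares is a global form of the Morse Lemma with parameters \cite{gm}, and
eliminating convex and concave variables by optimizing over them is known as
saddle point reduction \cite{amann}. For $t=n+2$, isotopy types are computed in
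\cite{bcdprr}, and quadratic forms serve as models for them in, e.g.,
\cite{ellison}. Finally, our zero count follows the method of Gale duality and
Rolle's Theorem \cite{bs}, and the drop in degree that it exploits is the one
behind the cusp count of \cite[Lemma 5.1]{rr}. No result of these papers is
used below. Beyond calculus and linear algebra, we need only Tucker's form of
Farkas' Lemma.

\section{Defining Slides and Comparing Signs}\label{sec:slides}
All our isotopies are built from maps that move one coordinate at a time.

\begin{dfn}
Let $X\subseteq\R^d$ be open, where $d\geq0$. A {\em slide} of $X\times\R$ is a
continuous map $(z,x)\mapsto(z,\theta(z,x))$ such that each $\theta(z,\cdot)$
is an increasing bijection of $\R$. Any coordinate may play the role of $x$.
\dia
\end{dfn}

\noindent
A slide is a homeomorphism, because $a<\theta(z,\cdot)^{-1}(x')<b$ is
equivalent to the open condition $\theta(z,a)<x'<\theta(z,b)$. Each function
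$(1-\tau)x+\tau\theta(z,x)$ with $\tau\in[0,1]$ again defines a slide. Hence
{\em every slide is the end of an isotopy}, and this isotopy fixes every point
that the slide fixes.

\begin{lemma}\label{lemma:square}
Let $P(r,x)$ be a strictly convex function on $\R^d\times\R^k$ that tends to
$+\infty$ at infinity, and let $m(r):=\min_xP(r,x)$. Then some composition of
slides $(r,x)\mapsto(r,u)$ satisfies $P(r,x)=m(r)+|u|^2$.
\end{lemma}

\noindent{\bf Proof:}
Suppose $k=1$, and let $\xi(r)$ be the unique minimizer of $P(r,\cdot)$. For
any $r_0$ and $\delta>0$, the inequalities
$P(r,\xi(r_0)\pm\delta)>P(r,\xi(r_0))$ hold at $r=r_0$, hence nearby, and they
force $|\xi(r)-\xi(r_0)|<\delta$. So $\xi$ and $m$ are continuous, and
\[ u:=\sign(x-\xi(r))\sqrt{P(r,x)-m(r)} \]
defines the required slide. The function $m$ is again strictly convex and tends
to $+\infty$ at infinity. So for general $k$ we may treat
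$x_k,x_{k-1},\ldots,x_1$ in turn. \qed

\begin{lemma}\label{lemma:match}
Let $\alpha_1\leq\cdots\leq\alpha_k$ and $\beta_1\leq\cdots\leq\beta_k$ be
continuous functions on $X$ such that
$\alpha_i(z)=\alpha_{i+1}(z)\Longleftrightarrow\beta_i(z)=\beta_{i+1}(z)$.
Then some slide satisfies $\theta(z,\alpha_i(z))=\beta_i(z)$ for all $i$ and
$z$.
\end{lemma}

\noindent{\bf Proof:}
Interpolate linearly, with slope $1$ outside $[\alpha_1,\alpha_k]$. That is,
set
\[ \theta:=\beta_1+\min(x-\alpha_1,0)+\max(x-\alpha_k,0)
+\sum_{i<k}(\beta_{i+1}-\beta_i)\kappa_i, \]
where $\kappa_i\in[0,1]$ is the fraction of $[\alpha_i,\alpha_{i+1}]$ lying to
the left of $x$ (and is $0$ if this interval is a point). Each $\kappa_i$ is
continuous where $\alpha_i<\alpha_{i+1}$, and its coefficient vanishes
elsewhere. So $\theta$ is continuous. It is piecewise linear in $x$ with
positive slopes, so it defines a slide. \qed

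\medskip
We can now compare normal forms. Write $F^-:=\max(-F,0)$.

\begin{lemma}\label{lemma:compare}
Let $F,G:\R^d\to\R$ and $f_1,f_2:\R\to\R$ be continuous.
\begin{enumerate}
\item If $F\sim G$ and $\eta\in\{0,\pm1\}$, then $F+\eta u^2\sim G+\eta u^2$ on
$\R^{d+1}$.
\item If $f_1$ and $f_2$ have the same finite number of zeros, change sign at
each of them, and have the same sign near $-\infty$, then $f_1\sim f_2$.
\item If $\{f_1<0\}$ and $\{f_2<0\}$ have the same finite number of connected
components, then $f_1(r)+e^w\sim f_2(r)+e^w$ on $\R^2$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
(1) Applying the given isotopy to the first $d$ coordinates, we may assume
$\sign F=\sign G$. This settles $\eta=0$, and by negating both functions we
reduce $\eta=-1$ to $\eta=1$. Lemma \ref{lemma:match} then gives a slide in $u$
carrying $\pm\sqrt{F^-}$ to $\pm\sqrt{G^-}$, and this slide matches the sign of
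$F+u^2$ with that of $G+u^2$.

(2) Apply Lemma \ref{lemma:match}, with $X$ a point, to the two lists of zeros.
(If there are no zeros, use the identity.)

(3) Identify the plane with $S:=(0,1)\times(0,\infty)$, by rescaling the
$r$-axis to $(0,1)$ and setting $s=e^w$. Let $T_i(r)$ be the function that
vanishes outside $\{f_i<0\}$ and whose graph over each component of that set is
an isosceles tent of height $1$. On $S$, the functions $f_i+s$ and $s-f_i^-$
have the same sign. By Lemma \ref{lemma:match}, a slide in $s$ carries the list
$0\leq f_i^-$ to the list $0\leq T_i$. Hence $f_i+s\sim s-T_i$.

It remains to slide one row of tents onto the other. At height $s>0$, list the
numbers $0$ and $1$ together with the two numbers
$\gamma\pm\delta\max(1-s,0)$ for each component
$(\gamma-\delta,\gamma+\delta)$ of $\{f_i<0\}$. For $s\leq1$ these pairs are
the points where the tents reach height $s$. Two entries of the list coincide
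only if they form a pair, and then exactly when $s\geq1$. So Lemma
\ref{lemma:match} gives a slide in $r$ carrying the list for $f_1$ to the list
for $f_2$, whence $s-T_1\sim s-T_2$. The first slides fix $s=0$ and the last
fixes $r=0$ and $r=1$, so all these isotopies preserve $S$. \qed

\section{The Proof of the Normal Form: Theorem \ref{thm:normal}}
\label{sec:normal}
If all $\sigma_j$ are equal then $g\sim\pm1$ and we are done. So assume that
both signs occur.

\medskip
\noindent{\bf Step 1: Setting aside the monotone part.}
Tucker's Complementarity Theorem \cite[Thm.\ 22.7]{rock} states that for any
linear subspace $L\subseteq\R^t$ there are nonnegative vectors $\lambda\in L$
and $\mu\in L^\perp$ with complementary supports. (For each $j$, Farkas' Lemma
gives a nonnegative vector in $L$ or in $L^\perp$ with positive $j$th entry.
Add these up in each subspace.) Take
$L:=\{\lambda \mid \sum_j\sigma_j\lambda_j(1,a_j)=0\}$. Then
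$\mu_j=\sigma_j\ell(a_j)$ for some affine function $\ell$. Letting $J$ be the
support of $\lambda$, we get
\[ \ell(a_j)=0\ \text{ for } j\in J,\qquad
\sigma_j\ell(a_j)>0\ \text{ for } j\notin J. \]
Put $J_\pm:=\{j\in J\mid\sigma_j=\pm1\}$. If $J\neq\emptyset$, scale $\lambda$
so that $\sum_{J_+}\lambda_j=\sum_{J_-}\lambda_j=1$, and let
$b:=\sum_{J_+}\lambda_ja_j=\sum_{J_-}\lambda_ja_j$. Note that $\ell(b)=0$. If
$J=\emptyset$ then $\ell$ takes both signs, and we let $b$ be any zero of
$\ell$. Multiplying $g$ by $e^{-b\cdot y}$ affects neither signs nor
smoothness, so we may assume $b=0$. Then $\ell$ is linear and
\begin{equation}\label{eq:balance}
\sum_{j\in J_+}\lambda_ja_j=\sum_{j\in J_-}\lambda_ja_j=0.
\end{equation}

Write $g=g_J+R$, where $g_J$ is the sum of the terms indexed by $J$. If $R$ has
no terms, set $\eps:=0$. Otherwise set $\eps:=1$. Replacing $(\sigma,\ell)$ by
$(-\sigma,-\ell)$ if necessary, we may assume that $R$ has a positive term.
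After a linear change of variables, $\ell(a)$ is the last coordinate of $a$.
Put $w:=y_n$. Then $g_J$ does not involve $w$, each positive term of $R$
increases from $0$ to $+\infty$ with $w$, and each negative term of $R$
increases from $-\infty$ to $0$.

If $R$ also has a negative term, which is the case when $J=\emptyset$, then
$w\mapsto g$ is a slide. So $g\sim w\sim-1+e^w$, and we are done. If not, then
$w\mapsto\log R$ is a slide. We may therefore assume from now on that
$J\neq\emptyset$ and
\[ g\sim g_J+\eps e^w. \]

\noindent{\bf Step 2: Separating the variables.}
Let $V_\pm$ be the linear span of $\{a_j\}_{j\in J_\pm}$. By
\eqref{eq:balance}, $\dim V_\pm\leq\#J_\pm-1$. All $n+3$ vectors $a_j$ together
span $\R^n$, so $\dim(V_++V_-)\geq\#J-3$. Hence
\begin{equation}\label{eq:dim}
\dim(V_+\cap V_-)\leq(\#J-2)-(\#J-3)=1.
\end{equation}
Choose a basis of $V_+\cap V_-$, extend it separately to bases of $V_+$ and
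$V_-$, and extend their union to a basis of $\R^n$. Use the inner products of
$y$ with these vectors as new coordinates. (When $\eps=1$ we have
$V_\pm\subseteq\R^{n-1}\times\{0\}$, so we can keep $w$ as the last
coordinate.) Then
\[ g_J=P_+(r,x_+)-P_-(r,x_-),\qquad
P_\pm:=\sum_{j\in J_\pm}|c_j|e^{a_j\cdot y}, \]
where $r$ corresponds to the basis of $V_+\cap V_-$ and $(r,x_\pm)$ to that of
$V_\pm$. By \eqref{eq:dim}, $r$ has at most one coordinate.

\medskip
\noindent{\bf Step 3: Completing the squares.}
The exponents of $P_\pm$ span $V_\pm$, so its Hessian in $(r,x_\pm)$ is
positive definite. If $(r,x_\pm)\neq0$, the numbers $a_j\cdot y$ with
$j\in J_\pm$ are not all zero, so their maximum is positive by
\eqref{eq:balance}. By compactness of the unit sphere, this maximum is at least
a fixed positive multiple of $|(r,x_\pm)|$. Thus $P_\pm$ tends to $+\infty$ at
infinity. Applying Lemma \ref{lemma:square} to $P_+$ and to $P_-$ gives
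\[ g\sim f(r)+|u|^2-|v|^2+\eps e^w,\qquad f:=m_+-m_-,\qquad
m_\pm(r):=\min_{x_\pm}P_\pm(r,x_\pm)>0. \]
If $r$ is empty we are done. So let $r=\omega\cdot y$, where $\omega$ spans
$V_+\cap V_-$. By the Implicit Function Theorem, the minimizers $x_\pm$ are
analytic in $r$, and hence so are $m_\pm$. Let $y(r)$ be a point with
coordinate $r$ at which both $x_+$ and $x_-$ are the minimizers. The partial
derivatives of $P_\pm$ in $x_\pm$ vanish there, so
\begin{equation}\label{eq:grad}
P_\pm(y(r))=m_\pm(r),\qquad \nabla P_\pm(y(r))=m_\pm'(r)\,\omega.
\end{equation}
If $\eps=0$ then $g=P_+-P_-$, so $g(y(r))=f(r)$ and
$\nabla g(y(r))=f'(r)\omega$. This proves Assertion (2).

\medskip
\noindent{\bf Step 4: Counting the zeros of $f$.}
Equality now holds in \eqref{eq:dim}, so $\#J_\pm=\dim V_\pm+1\geq2$. The
affine hull of $\{a_j\}_{j\in J_\pm}$ contains $0$ by \eqref{eq:balance}, so it
equals $V_\pm$. These points are therefore an affine basis of $V_\pm$. Let
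$p_j(s)=\alpha_j+\beta_js$, for $j\in J_\pm$, be the barycentric coordinates of
$s\omega$ in this basis. Then
\begin{equation}\label{eq:bary}
\sum_{j\in J_\pm}\alpha_j=1,\qquad\sum_{j\in J_\pm}\beta_j=0,\qquad
\sum_{j\in J_\pm}\beta_ja_j=\omega.
\end{equation}
Put $s_\pm:=m_\pm'/m_\pm$. Equations \eqref{eq:grad} say that the numbers
$|c_j|e^{a_j\cdot y(r)}/m_\pm(r)$ are the barycentric coordinates of
$s_\pm(r)\omega$. So they equal $p_j(s_\pm(r))$. Taking logarithms, multiplying
by $\beta_j$, and summing with the help of \eqref{eq:bary}, we obtain
\begin{equation}\label{eq:inverse}
r=\rho_\pm(s_\pm(r)),\qquad\text{where}\quad
\rho_\pm(s):=\sum_{j\in J_\pm}\beta_j\log\frac{p_j(s)}{|c_j|}.
\end{equation}
Here $\rho_\pm$ is defined on the open interval $\Delta_\pm$ where all $p_j$
with $j\in J_\pm$ are positive. It is strictly increasing there, since
$\rho_\pm'=\sum_{J_\pm}\beta_j^2/p_j>0$.

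Let $E:=\rho_+-\rho_-$ on $\Delta:=\Delta_+\cap\Delta_-$. By \eqref{eq:bary},
$\sum_J\sigma_jp_j=\sum_J\sigma_j\alpha_j=0$, so
\[ s^2E'(s)=\sum_{j\in J}\sigma_j\frac{(p_j(s)-\alpha_j)^2}{p_j(s)}
=\sum_{j\in J}\frac{\sigma_j\alpha_j^2}{p_j(s)}. \]
Thus $Q:=E'\prod_Jp_j$ is a polynomial with $\deg(s^2Q)\leq\#J-1$, that is,
$\deg Q\leq\#J-3$.

Now suppose that $f$ has at least $\#J$ zeros. These are also zeros of
$h:=\log(m_+/m_-)$, so by Rolle's Theorem $h'=s_+-s_-$ has at least $\#J-1$
zeros. By \eqref{eq:inverse}, the values of $s_+$ at these points are distinct
zeros of $E$ in $\Delta$. By Rolle's Theorem again, $Q$ has at least $\#J-2$
zeros. Hence $Q\equiv0$, and so $\rho_+=\rho_-$ on $\Delta$. Near any zero of
$h'$, both $s_+(r)$ and $s_-(r)$ lie in $\Delta$, and \eqref{eq:inverse} forces
them to be equal. So the analytic function $h$ is constant, and therefore
$f\equiv0$. Since $\#J\leq n+3$, this proves Assertion (1). \qed

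\section{Counting Sign Patterns: Proving Theorem \ref{thm:main}}
\label{sec:count}
Negating every $g$, or applying one linear change of variables to every $g$,
does not alter the number of isotopy types. So we may use Theorem
\ref{thm:normal}. Lemma \ref{lemma:compare}(1) lets us adjoin the coordinates
in $u$ and $v$, and any unused coordinates, one at a time. Hence the isotopy
type of $Z_\R(g)$ is determined by the class of $f(r)+\eps e^w$ under $\sim$,
and it suffices to count these classes.

If $r$ is empty, then $f$ is a constant whose sign determines the class. (When
$\eps=1$, the function $f+e^w$ is positive if $f\geq0$, and is equivalent to
$w$ if $f<0$.) This gives at most $3$ classes.

If $r$ is present and $\eps=1$, then $\{f<0\}$ has between $0$ and $n+3$
components. Lemma \ref{lemma:compare}(3) gives at most $n+4$ classes.

If $r$ is present and $\eps=0$, then for smooth $Z_\R(g)$ the function $f$ has
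between $0$ and $n+2$ zeros, all simple. There are two possible signs near
$-\infty$, so Lemma \ref{lemma:compare}(2) gives at most $2(n+3)$ classes.

Only one of these cases occurs for a given $\cA$ and $\sigma$. So there are at
most $2n+6$ isotopy types. \qed

\begin{rem}
Steps 1--3 use the hypothesis $t=n+3$ only to bound the size of $r$. For any
$t$ points affinely spanning $\R^n$, they give the same normal form with at
most $\max(t-n-2,0)$ coordinates in $r$. \dia
\end{rem}

\end{document}
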